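\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\tl}[1]{\xleftarrow{#1}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catM}{\mathcal{M}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\op}[1]{{#1}^{\mathit{op}}}
\newcommand{\Zig}{\catA+_{\lvert\catA\rvert}\op{\catA}}
\newcommand{\Span}[1]{\mathsf{Span}(#1)}
\newcommand{\Cospan}[1]{\mathsf{Cospan}(#1)}
\newcommand{\Rel}[1]{\mathsf{Rel}(#1)}
\newcommand{\Corel}[1]{\mathsf{Corel}(#1)}
\newcommand{\CAT}{\mathbf{Cat}}
\newcommand{\PROP}{\mathbf{Prop}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\id}{\mathit{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
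\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}

\title{A Short Proof of the Universal Property of (Co)Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete axiomatisations of string diagram calculi are often obtained by gluing
a theory of spans to a theory of cospans. The method rests on a theorem of Fong
and Zanasi, which identifies the resulting pushout with a category of
(co)relations. We prove this theorem by two one-line computations and a
cancellation. The argument needs no normal form for corelations, and therefore
uses neither factorisations nor coproducts. It gives the full theorem under
weaker hypotheses, and it applies to categories and to props alike.
\end{abstract}

\section{Introduction}

The behaviour of a network can be described by parametrising its states or by
listing the constraints they satisfy. The first description is a span and the
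second a cospan. Each comes with its own algebra \cite{Lack}, and imposing both
algebras at once often captures equality of behaviour exactly. Bonchi,
Soboci\'nski and Zanasi showed this for linear relations \cite{BSZ}, and Zanasi
for equivalence relations and their partial variant \cite{Zan}.

Fong and Zanasi \cite{FZ17,FZ18} found the general statement behind these
results. For a category $\catC$ with a suitable factorisation system
$(\catE,\catM)$ and a suitable subcategory $\catA$, the square
\begin{equation}\tag{$\star$}\label{eq:square}
\begin{aligned}
\xymatrix@C=45pt{
{\Zig} \ar[r]^-{L} \ar[d]_{K} & {\Span{\catA}} \ar[d]^{\Pi} \\
{\Cospan{\catC}} \ar[r]_-{\Gamma} & {\Corel{\catC}}
}
\end{aligned}
\end{equation}
is a pushout of categories. Their proof, the only one we know of, has three
preparatory stages.\footnote{We use the numbering of \cite{FZ17}. The extended
version \cite{FZ18} states the theorem under the same hypotheses.} It establishes
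a normal form for corelations, by factorising arrows out of a coproduct and
following the factors along a chain of equivalences (Proposition~1). It shows
that $\Pi$ is a functor by distinguishing four cases (Proposition~3). And it
compares the two legs of an arbitrary cocone on all pullback squares and all
pushout squares built from $\catA$ (Lemma~1).

This paper gives a proof in which
\begin{itemize}
\item the normal form disappears, along with all use of $\catE$ and of
coproducts: we test a cocone only on the pairs that generate the equivalence of
cospans;
\item the four cases become one equation;
\item the comparison of the two legs is needed only for the pullback of a mono
along itself: the rest follows by cancelling $L$, which is surjective.
\end{itemize}
No other result takes the place of the omitted steps. Beyond the definitions of
spans and cospans we use only the pasting of pushout squares, and that only to
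see that $\Corel{\catC}$ is a category.

The ingredients that remain are not new. The central idea, that spans contribute
the equation $\tr{m}\tl{m}=\id$ for $m\in\catM$, is Fong and Zanasi's: it appears
both in their informal account of the theorem and in their Lemma~2. For finite
sets, Coya and Fong \cite{CF} had already obtained corelations from cospans by a
coequaliser. Hosseini, Shir Ali Nasab and Tholen \cite{HST}, and the same authors
with Yeganeh \cite{HSTY}, study quotients of span categories by a stable class of
arrows that need not belong to a factorisation system. Our computations
\eqref{eq:functor} and \eqref{eq:descent} are, respectively, the standard
Beck--Chevalley argument as in \cite[Proposition~1]{HST} and the dual of the
argument for \cite[Proposition~2]{HST}. Our contribution is to show that these two
computations and one cancellation prove the whole theorem.

\paragraph*{Synopsis}
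Section~\ref{sec:corel} constructs the categories and functors in
\eqref{eq:square}. Section~\ref{sec:main} proves the theorem and records its
versions for relations and for props. Section~\ref{sec:examples} gives two
examples, and Section~\ref{sec:conclusion} concludes. The appendix holds the
routine checks that composition and monoidal products are well defined.

\paragraph*{Conventions}
Composition is in diagrammatic order, so $f\poi g$ means $f$ followed by $g$. We
often omit objects, writing $\tr{f}\tl{g}$ for a cospan and $\tl{f}\tr{g}$ for a
span. A span or cospan is \emph{in} a subcategory when both its legs are.
Categories are small, relative to a large enough universe.

\section{(Co)relations}\label{sec:corel}

Throughout, $\catC$ is a category with pushouts, and $\catM$ and $\catA$ are
subcategories containing all isomorphisms of $\catC$. Pushouts and pullbacks of
their arrows are always taken in $\catC$.

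\begin{defn}
We call $\catM$ {\bf stable under pushout} if each pushout of an arrow of $\catM$,
along any arrow, lies in $\catM$. We call $\catA$ {\bf closed under pullback} if
each cospan in $\catA$ has a pullback, and this is a span in $\catA$.
\end{defn}

As usual, $\Cospan{\catC}$ denotes the category of isomorphism classes of cospans,
composed by pushout. For an arrow $f$ of $\catC$, put $f_*=(\tr{f}\tl{\id})$ and
$f^*=(\tr{\id}\tl{f})$. Pushouts along identities are trivial, so
\begin{equation}\label{eq:rules}
(f\poi g)_*=f_*\poi g_*,\qquad
(f\poi g)^*=g^*\poi f^*,\qquad
(\tr{f}\tl{g})=f_*\poi g^*.
\end{equation}
By the definition of composition, $f^*\poi g_*$ is the pushout cospan of the span
$\tl{f}\tr{g}$.

When $\catA$ is closed under pullback, the isomorphism classes of spans in $\catA$
likewise form a category $\Span{\catA}$. For $a$ in $\catA$, put
$a_\circ=(\tl{\id}\tr{a})$ and $a^\circ=(\tl{a}\tr{\id})$. Dually to the above,
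$a^\circ\poi b_\circ$ is the span $\tl{a}\tr{b}$, and $a_\circ\poi b^\circ$ is the
pullback span of $\tr{a}\tl{b}$.

The category $\Zig$ of zigzags is obtained by gluing $\catA$ and $\op{\catA}$
along their objects. A functor out of it is thus a pair of functors, out of
$\catA$ and out of $\op{\catA}$, that agree on objects. In \eqref{eq:square}, $K$
is the pair $(-)_*$, $(-)^*$ and $L$ is the pair $(-)_\circ$, $(-)^\circ$. Since
every span has the form $a^\circ\poi b_\circ$, \emph{the functor $L$ is surjective
on objects and on arrows}.

\begin{defn}\label{def:corel}
Let $\catM$ be stable under pushout. Write $\sim$ for the equivalence relation on
the arrows of $\Cospan{\catC}$ generated by
\begin{equation}\label{eq:step}
(\tr{f}\tl{g})\ \sim\ (\tr{f\poi m}\tl{g\poi m}),\qquad m\in\catM.
\end{equation}
Its classes are the {\bf corelations}. They form the quotient category
$\Corel{\catC}$, with quotient functor
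$\Gamma\colon\Cospan{\catC}\to\Corel{\catC}$.
\end{defn}

This is \cite[Definition~4]{FZ17}. It presupposes that $\sim$ respects composition,
which we check in Appendix~\ref{app:congruence}. The remaining side of the square
is supplied by our first computation.

\begin{prop}\label{prop:Pi}
Let $\catM$ be stable under pushout and $\catA$ closed under pullback. Suppose
that, for each cospan in $\catA$, the canonical map from the pushout of its
pullback to its apex lies in $\catM$. Then taking pushouts,
\[
\Pi(\tl{f}\tr{g})=\Gamma(f^*\poi g_*),
\]
defines an identity-on-objects functor $\Pi\colon\Span{\catA}\to\Corel{\catC}$.
\end{prop}

\begin{proof}
Isomorphic spans have the same pushouts, and identities go to identities. The
composite of $\tl{f}\tr{g}$ and $\tl{h}\tr{k}$ is $\tl{p\poi f}\tr{q\poi k}$, where
$\tl{p}\tr{q}$ is the pullback of $\tr{g}\tl{h}$. By hypothesis,
$p^*\poi q_*\sim g_*\poi h^*$ is an instance of \eqref{eq:step}. Hence
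\begin{equation}\label{eq:functor}
(p\poi f)^*\poi(q\poi k)_*
\ =\ f^*\poi p^*\poi q_*\poi k_*
\ \sim\ (f^*\poi g_*)\poi(h^*\poi k_*),
\end{equation}
so $\Pi$ preserves composition.
\end{proof}

\section{Main theorem: (co)relations as a pushout}\label{sec:main}

We collect the hypotheses used so far and add one more.

\begin{ass}\label{ass:main}
The category $\catC$ has pushouts, and $\catM$, $\catA$ are subcategories
containing all isomorphisms, such that
\begin{enumerate}
\item[(i)] $\catM$ is stable under pushout;
\item[(ii)] $\catA$ is closed under pullback, and for each cospan in $\catA$ the
canonical map from the pushout of its pullback to its apex lies in $\catM$;
\item[(iii)] every arrow of $\catM$ lies in $\catA$ and is mono in $\catC$.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:main}, the square \eqref{eq:square} is a pushout in
$\CAT$.
\end{thm}

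\begin{proof}
The square commutes, since $\Pi(a_\circ)=\Gamma(a_*)$ and
$\Pi(a^\circ)=\Gamma(a^*)$ for every $a$ in $\catA$.

Let $\Phi\colon\Cospan{\catC}\to\catX$ and $\Psi\colon\Span{\catA}\to\catX$ satisfy
$K\poi\Phi=L\poi\Psi$. For $m\in\catM\subseteq\catA$, consider the zigzag
$\tr{m}\tl{m}$. The functor $K$ sends it to $m_*\poi m^*$. The functor $L$ sends it
to the pullback of $m$ along itself, which is an identity span because $m$ is
mono. Thus $\Phi(m_*\poi m^*)=\Psi(\id)=\id$, and by \eqref{eq:rules}
\begin{equation}\label{eq:descent}
\Phi(\tr{f\poi m}\tl{g\poi m})
\ =\ \Phi(f_*)\poi\Phi(m_*\poi m^*)\poi\Phi(g^*)
\ =\ \Phi(\tr{f}\tl{g}).
\end{equation}
So $\Phi$ identifies the pairs \eqref{eq:step} that generate $\sim$, whence
$\Phi=\Gamma\poi\theta$ for a unique functor $\theta\colon\Corel{\catC}\to\catX$.
Finally,
\[
L\poi\Pi\poi\theta\ =\ K\poi\Gamma\poi\theta\ =\ K\poi\Phi\ =\ L\poi\Psi,
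\]
and cancelling the surjective functor $L$ gives $\Pi\poi\theta=\Psi$.
\end{proof}

\begin{rmk}\label{rmk:full}
Theorem~\ref{thm:main} contains \cite[Theorem~1]{FZ17}. The hypotheses there are
those of Assumption~\ref{ass:main} together with three more: $\catC$ has all
pullbacks, $\catA$ is stable under pullback along arbitrary arrows, and $\catM$ is
the right class of a factorisation system $(\catE,\catM)$. The square is also the
same. The only apparent difference is that their $\Pi$ takes the
jointly-in-$\catE$ part of the pushout cospan, that is, the cospan given by $e$
when the copairing of the legs factorises as $e\poi m$. This part is related to
the pushout cospan by \eqref{eq:step}, via $m$, so it represents the same
corelation.
\end{rmk}

Reversing arrows gives the statement for relations.

\begin{cor}[Dual case]
Let $\catC$ be any category with pullbacks, and let $\catE\subseteq\catA$ be
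subcategories containing all isomorphisms. Suppose that $\catE$ consists of epis
and is stable under pullback. Suppose also that each span in $\catA$ has a pushout
which is a cospan in $\catA$, and that the canonical map from its apex to the
pullback of this cospan lies in $\catE$. Then $\Rel{\catC}:=\Corel{\op{\catC}}$,
formed with respect to $\op{\catE}$, is the pushout in $\CAT$ of
\[
\Span{\catC}\longleftarrow\Zig\longrightarrow\Cospan{\catA}.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\op{\catC}$, $\op{\catE}$ and $\op{\catA}$.
Passing to opposites exchanges spans with cospans, and exchanges the two summands
of the category of zigzags.
\end{proof}

\paragraph*{The case of props.}
Diagrammatic calculi are usually interpreted in props: strict symmetric monoidal
categories whose objects are the natural numbers under addition. With the
identity-on-objects strict symmetric monoidal functors, they form a category
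$\PROP$. Our proof uses the category of zigzags only through its two injections
and its universal property. It therefore works equally well for the coproduct
$\catA+\op{\catA}$ in $\PROP$, and yields \cite[Theorem~2]{FZ17}.

\begin{thm}\label{thm:props}
Let $\catC$ be a prop and $\catA$ a sub-prop, satisfying
Assumption~\ref{ass:main}. Suppose that $\catM$ is closed under $\oplus$, and that
$\oplus$ preserves pushout squares, as well as pullback squares of cospans in
$\catA$. Then \eqref{eq:square}, with $\catA+\op{\catA}$ as its top left corner, is
a pushout in $\PROP$.
\end{thm}

The monoidal structures are checked in Appendix~\ref{app:props}.

\section{Examples}\label{sec:examples}

\subsection{From Finite Injections to Partitions}\label{ex:finite}

Let $\catC$ be the category of finite sets, and let $\catA=\catM$ consist of the
injections, which are stable under pushout. A cospan in $\catA$ amounts to two
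subsets $X,Y\subseteq N$. Its pullback is $X\cap Y$, and the canonical map is the
inclusion $X\cup Y\to N$. So Assumption~\ref{ass:main} holds. The relation $\sim$
discards the points of the apex that neither leg reaches, leaving a partition of
$X+Y$. We recover the pushout description of equivalence relations
\cite{Zan,FZ17}.

Now take the disjoint union of two copies of this category. It still satisfies
all the hypotheses of \cite[Theorem~1]{FZ17}, since these concern only connected
diagrams. However, objects from different copies have no coproduct. The normal
form of \cite[Proposition~1]{FZ17} assumes binary coproducts, so the proof given
there needs a small supplementary argument in such cases. The proof above needs
none.

\subsection{From Cofinite Injections to Flagged Partitions}

Let $\catC$ be the category of finite or countably infinite sets, and let
$\catA=\catM$ consist of the injections whose image has finite complement. Pushing
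out an injection does not change the size of that complement. Moreover, if $X$
and $Y$ are cofinite in $N$, then $X\cap Y$ is cofinite in both, and $X\cup Y$ is
cofinite in $N$. Hence Theorem~\ref{thm:main} applies.

A corelation $X\to Y$ is now a partition of $X+Y$ together with a flag, which
records whether infinitely many points of the apex are unreached. Indeed,
\eqref{eq:step} preserves both data. Conversely, finitely many unreached points
can be discarded, while a cospan with infinitely many is determined up to
isomorphism by its partition.

Here the normal form fails altogether, as the corelation
$\emptyset\to\mathbb{N}\leftarrow\emptyset$ has no jointly epic representative.
Nor is $\catM$ the right class of a factorisation system. Such a class is stable
under pullback, whereas pulling back $\emptyset\to 1$ along $\mathbb{N}\to 1$ gives
$\emptyset\to\mathbb{N}$, which is not in $\catM$. Assumption~\ref{ass:main} is
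therefore strictly weaker than the hypotheses of \cite{FZ17}.

\section{Concluding remarks}\label{sec:conclusion}

The pushout theorem follows directly from the definition of corelations as a
quotient of cospans, and each hypothesis has a single task. Condition~(i) makes
the quotient a category. Condition~(ii) lets spans compose and map functorially
into it. Condition~(iii) forces every cocone to descend to it. A factorisation
system remains useful for describing corelations concretely, as partitions or as
subspaces, but their universal property does not depend on one.

\appendix

\section{Omitted Proofs}

\subsection{Composition of corelations}\label{app:congruence}

We check that $\sim$ respects composition. The argument is standard; see
\cite[\S 2]{HSTY} for its dual. By left--right symmetry, it suffices to compose
both sides of a generating pair \eqref{eq:step} on the right with a cospan
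$\tr{h}\tl{k}$. Form two pushout squares
\[
\xymatrix@C=35pt@R=20pt{
{\cdot} \ar[r]^{g} \ar[d]_{h} & {\cdot} \ar[r]^{m} \ar[d]^{u} & {\cdot} \ar[d]^{u'} \\
{\cdot} \ar[r]_{v} & {\cdot} \ar[r]_{m'} & {\cdot}
}
\]
The outer rectangle is then a pushout too, so the two composites are
\[
\tr{f\poi u}\tl{k\poi v}
\qquad\text{and}\qquad
(\tr{f\poi m\poi u'}\tl{k\poi v\poi m'})=(\tr{f\poi u\poi m'}\tl{k\poi v\poi m'}).
\]
Stability under pushout gives $m'\in\catM$, so they again form a pair
\eqref{eq:step}. \qed

\subsection{Proof of Theorem~\ref{thm:props}}\label{app:props}

Define $\oplus$ on cospans and on spans leg by leg. It is functorial by the two
preservation hypotheses, and it inherits strict associativity and unitality from
$\catC$. As symmetries of $\Cospan{\catC}$ take $\sigma_*=(\sigma^{-1})^*$, where
$\sigma$ ranges over the symmetries of $\catC$. The first expression gives the
coherence axioms and naturality with respect to the arrows $f_*$. The second gives
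naturality with respect to the arrows $g^*$. By \eqref{eq:rules}, naturality
follows for all cospans. The same reasoning applies to spans. So $\Cospan{\catC}$
and $\Span{\catA}$ are props, and $(-)_*$, $(-)^*$, $(-)_\circ$, $(-)^\circ$ are
prop morphisms. They induce prop morphisms $K$ and $L$ out of $\catA+\op{\catA}$.

Taking the monoidal product of a pair \eqref{eq:step} with a fixed cospan replaces
$m$ by $m\oplus\id$ or $\id\oplus m$, both of which lie in $\catM$. Hence $\sim$
respects $\oplus$, so $\Corel{\catC}$ is a prop and $\Gamma$ a prop morphism. The
functor $\Pi$ is also a prop morphism, because $\Pi(\sigma_\circ)=\Gamma(\sigma_*)$
and
\[
(f\oplus f')^*\poi(g\oplus g')_*\ =\ (f^*\poi g_*)\oplus\bigl((f')^*\poi (g')_*\bigr).
\]

The proof of Theorem~\ref{thm:main} now applies to prop morphisms $\Phi$ and
$\Psi$, reading the zigzag $\tr{m}\tl{m}$ as the composite of the images of $m$
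under the two coproduct injections. The resulting functor $\theta$ is a prop
morphism, since $\Gamma\poi\theta=\Phi$ is one and $\Gamma$ is a surjective prop
morphism. \qed

\end{document}
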